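\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pnot}{\mathord{\sim}}
\newcommand{\ord}{\mathit{order}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Gr}{\mathsf{Gr(P)}}
\newcommand{\MP}{\mathcal{M}_{\mathsf{P}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\pp}{\mathsf{p}}

\begin{document}

\title[A Short Proof of Extensionality]{A Short Proof of Extensionality for
Higher-Order Logic Programs with Negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Rondogiannis and Symeonidou: for every
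higher-order logic program with negation in the language $\mathcal{H}$, the minimum
infinite-valued model of the ground instantiation is extensional. The original proof
follows the fixed-point construction of this model through three nested inductions.
The new one uses only the fact that the model is minimum. Its core is a single
transfinite induction, with no separate zero, successor or limit case, in which the
minimum model is compared with one explicitly defined model.
\end{abstract}

\maketitle

\section{Introduction}

The work of Wadge~\cite{Wa91} and Bezem~\cite{Be99,Be01} showed that a suitably
restricted higher-order logic programming language can be \emph{extensional}: the
behaviour of a predicate depends on the relations that it receives as arguments, and
not on their names or definitions. Two ways of obtaining this property have been
pursued. In the first, predicates are interpreted from the outset as elements of
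set-theoretic domains~\cite{Wa91,CHRW13,CER14}. In the second, due to Bezem, one takes
the minimum model of the ground instantiation of the program. This model is very easy
to define, but its extensionality has to be proved.

Rondogiannis and Symeonidou~\cite{RS16,RS18} carried the second approach over to
programs with negation, using the infinite-valued semantics of Rondogiannis and
Wadge~\cite{RW05}. Their main result~\cite[Theorem~6.3]{RS18} is that the resulting
model is always extensional. The statement is delicate, since it fails for stable
models~\cite{RS18} and for the well-founded model~\cite{RS17}. Its proof is an
induction on types, which contains an induction on the ordinal stages of the
construction of the model, which in turn contains inductions on the iterations of the
immediate consequence operator. One may ask whether the construction needs to be
examined at all. We show that it does not. The contributions of this paper are the
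following:
\begin{itemize}
\item We prove the extensionality theorem for the full language of~\cite{RS18}. The
      only result that we import is the theorem of~\cite{RW05} that a propositional
      program has a minimum infinite-valued model. The immediate consequence operator
      and the approximations to this model are never used.
\item We separate the three ingredients of the theorem, so that no induction is nested
      in another. The form of clause heads is used in one syntactic lemma. Negation is
      handled by one inequality in a second lemma. The induction on types takes a few
      lines at the end.
\end{itemize}

Section~\ref{overview} explains the idea on an example. Sections~\ref{infinite},
\ref{syntax} and~\ref{semantics} recall the infinite-valued semantics and the syntax
and semantics of the language. Section~\ref{ext} contains the proof, and
Section~\ref{related} relates it to earlier research.

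\section{An Intuitive Overview of the Proof}\label{overview}

Consider the program:
\[
\begin{array}{l}
\mbox{\tt one X :- X $\approx$ a.}\\
\mbox{\tt copy X :- one X.}\\
\mbox{\tt comp Q X :- $\pnot$(Q X).}\\
\mbox{\tt test Q :- Q a, comp Q b.}
\end{array}
\]
The predicates {\tt one} and {\tt copy} have the same value on every argument, so
extensionality requires {\tt test one} and {\tt test copy} to have the same value too.
Call two atoms \emph{similar} if one is obtained from the other by exchanging some
subterms for terms that agree with them on all arguments. Because the parameters of a
clause are distinct variables, an exchange in the arguments of a head can be carried
into the body. For example, the ground clauses
\[
\begin{array}{l}
\mbox{\tt test one :- one a, comp one b.}\\
\mbox{\tt test copy :- copy a, comp copy b.}
\end{array}
\]
are similar literal by literal.

Now lower the value of every atom to the least value of an atom similar to it. For a
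program without negation, the above observation shows that the result is again a
model. But we started from the minimum model, so nothing has been lowered, and similar
atoms had equal values all along.

With negation there is an obstacle: lowering $\sB$ raises $\pnot\sB$, and this may
violate a clause. However, infinite-valued truth values come in levels, and negation
moves a value to the next level. If similar atoms are known to agree below level
$\alpha$, then the lowering can disturb negative literals only beyond level $\alpha$.
We therefore round all the values beyond level $\alpha$ up to the largest of them.
This gives a model, and minimality then yields agreement at level $\alpha$.

\section{The Infinite-valued Semantics}\label{infinite}

The definitions of this section are those of~\cite{RW05}. A \emph{propositional
program} over a countable set of atoms is a set of clauses
$\sA\leftarrow\sL_1,\ldots,\sL_k$, where $\sA$ is an atom and each \emph{literal}
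$\sL_i$ is an atom, a negated atom $\pnot\sB$, or one of the constants $\mathsf{true}$
and $\mathsf{false}$. The chain $\mathbb{V}$ of truth values has elements $F_\alpha$
and $T_\alpha$ for each countable ordinal $\alpha$, and a middle element $0$:
\[
F_0<F_1<\cdots<F_\alpha<\cdots<0<\cdots<T_\alpha<\cdots<T_1<T_0 .
\]
The level of a value is called its \emph{order}: we set
$\ord(F_\alpha)=\ord(T_\alpha)=\alpha$ and $\ord(0)=+\infty$.

\begin{defi}
An \emph{interpretation} $I$ maps atoms to $\mathbb{V}$. It is extended to literals by
$I(\mathsf{true})=T_0$, $I(\mathsf{false})=F_0$ and $I(\pnot\sB)=\pnot I(\sB)$, where
\[
\pnot F_\alpha=T_{\alpha+1},\qquad \pnot T_\alpha=F_{\alpha+1},\qquad \pnot 0=0 .
\]
It is a \emph{model} of a program if $I(\sA)\geq\min_i I(\sL_i)$ for each clause
$\sA\leftarrow\sL_1,\ldots,\sL_k$ of the program. The empty minimum is $T_0$.
\end{defi}

\begin{defi}
Write $I\parallel v$ for the set of atoms that have value $v$ in $I$. We say that $I$
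and $J$ \emph{agree below} $\alpha$ if $I\parallel v=J\parallel v$ for all $v$ of
order less than $\alpha$. We write $I\sqsubseteq_\alpha J$ if they agree below
$\alpha$ and
\[
I\parallel T_\alpha\subseteq J\parallel T_\alpha,\qquad
I\parallel F_\alpha\supseteq J\parallel F_\alpha .
\]
We write $I\sqsubseteq J$ if $I=J$, or if for some $\alpha$ we have
$I\sqsubseteq_\alpha J$ with at least one of the two inclusions proper.
\end{defi}

\begin{thm}[{\cite[Section~7]{RW05}}]\label{minimum}
Every propositional program has a unique model $M$ such that $M\sqsubseteq N$ for all
models $N$ of the program.
\end{thm}

This \emph{minimum model} is the infinite-valued meaning of the program. We use its
minimality in the following form.

\begin{lem}\label{least}
If a model $N$ agrees with the minimum model $M$ below $\alpha$, then
$M\sqsubseteq_\alpha N$.
\end{lem}
\begin{proof}
If $M\neq N$, then $M\sqsubseteq_\gamma N$ with a proper inclusion for some $\gamma$,
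and agreement below $\alpha$ forces $\gamma\geq\alpha$. If $\gamma=\alpha$ we are done.
If $\gamma>\alpha$, or if $M=N$, both inclusions at $\alpha$ are equalities.
\end{proof}

\section{The Syntax of \texorpdfstring{$\mathcal{H}$}{H}}\label{syntax}

We recall the language $\mathcal{H}$ of~\cite{RS18}. Its base types are $\iota$, for
individuals, and $o$, for truth values. \emph{Predicate types} $\pi$ and
\emph{argument types} $\rho$ are generated by
\[
\pi := o \mid (\rho\rightarrow\pi),\qquad \rho := \iota\mid\pi .
\]

\begin{defi}
\emph{Terms} of type $\iota$ are built from individual variables, individual constants
and function symbols, as in first-order logic. A term of predicate type $\pi$ is a
predicate variable or predicate constant of type $\pi$, or an application $(\sE\,\sD)$
of a term $\sE$ of type $\rho\rightarrow\pi$ to a term $\sD$ of type $\rho$. An
\emph{atom} is a term of type $o$. A \emph{literal} is an atom, a negated atom
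$\pnot\sB$, or an equality $\sE_1\approx\sE_2$ between terms of type $\iota$.
\end{defi}

Application associates to the left. Note that a term of type $\iota$ contains only
variables of type $\iota$.

\begin{defi}
A \emph{program} is a finite set of \emph{clauses}
$\pp\,\sV_1\cdots\sV_n\leftarrow\sK_1,\ldots,\sK_k$. Here the head is an atom, $\pp$
is a predicate constant, $\sV_1,\ldots,\sV_n$ are distinct variables, and the $\sK_i$
are literals. The body may contain further variables, of any argument type.
\end{defi}

\begin{defi}
Given a program $\sP$, let $U_\rho$ be the set of ground (variable-free) terms of type
$\rho$ formed from the constants and function symbols of $\sP$. A \emph{ground
instance} of a clause is obtained by applying a substitution $\theta$ that sends each
of its variables to a member of the $U_\rho$ of the same type. The set of all ground
instances of clauses of $\sP$ is the \emph{ground instantiation} $\Gr$.
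\end{defi}

\section{The Semantics of \texorpdfstring{$\mathcal{H}$}{H}}\label{semantics}

From now on a program $\sP$ is fixed, and ground terms are members of the sets
$U_\rho$. We regard $\Gr$ as a propositional program over the set of atoms $U_o$. A
ground equality is read as $\mathsf{true}$ if its two sides are identical, and as
$\mathsf{false}$ otherwise.

\begin{defi}
Let $M$ be the minimum model of $\Gr$. The \emph{meaning} $\MP$ of $\sP$ is the
Herbrand interpretation in which ground terms denote themselves, application is
syntactic application, and ground literals take the truth values given by $M$.
\end{defi}

\section{Extensionality of the Semantics}\label{ext}

The property to be proved is the following one, which was introduced by
Bezem~\cite{Be99}.

\begin{defi}\label{exteq}
For $\sE,\sE'\in U_\rho$, \emph{extensional equality} $\sE\cong\sE'$ holds if
\begin{enumerate}
\item $\rho=\iota$ and $\sE=\sE'$, or
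\item $\rho=o$ and $M(\sE)=M(\sE')$, or
\item $\rho=\rho'\rightarrow\pi$ and $\sE\,\sD\cong\sE'\,\sD'$ for all
      $\sD,\sD'\in U_{\rho'}$ with $\sD\cong\sD'$.
\end{enumerate}
We call $\MP$ \emph{extensional} if $\sE\cong\sE$ for every ground term $\sE$ of every
argument type.
\end{defi}

In~\cite{RS18} the domain of type $o$ also contains the ground equalities and negated
atoms. This makes no difference: they cannot occur as arguments, and by (2) each of
them is related to itself.

We work with two auxiliary relations. The first compares predicates on
\emph{identical} arguments, and the second allows replacements inside terms.

\begin{defi}
For $\sE,\sE'\in U_\rho$, \emph{pointwise equality} $\sE\equiv\sE'$ means $\sE=\sE'$
if $\rho=\iota$. If $\rho=\rho_1\rightarrow\cdots\rightarrow\rho_n\rightarrow o$ with
$n\geq0$, it means that
\[
M(\sE\,\sD_1\cdots\sD_n)=M(\sE'\,\sD_1\cdots\sD_n)
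\quad\text{for all }\sD_1\in U_{\rho_1},\ldots,\sD_n\in U_{\rho_n}.
\]
\end{defi}

Thus $\equiv$ is an equivalence relation, and at a type $\rho\rightarrow\pi$ we have
$\sE\equiv\sE'$ if and only if $\sE\,\sD\equiv\sE'\,\sD$ for all $\sD\in U_\rho$.

\begin{defi}
\emph{Similarity} is the least relation $\bowtie$ on ground terms such that:
\begin{enumerate}
\item[(S1)] if $\sE\equiv\sE'$, then $\sE\bowtie\sE'$;
\item[(S2)] if $\sE\bowtie\sE'$, $\sD\bowtie\sD'$ and $\sE\,\sD$ is well typed, then
            $\sE\,\sD\bowtie\sE'\,\sD'$.
\end{enumerate}
It is extended to ground literals by letting $\pnot\sB\bowtie\pnot\sB'$ when
$\sB\bowtie\sB'$, and by making each equality similar to itself only.
\end{defi}

Similarity is reflexive and symmetric, and it relates only terms of the same type. At
type $\iota$ it is the identity, because (S2) produces only terms of predicate type.
Our first lemma carries a replacement from the head of a clause into its body.

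\begin{lem}\label{transfer}
Let $\sA\leftarrow\sL_1,\ldots,\sL_k$ be a clause of $\Gr$ and let $\sA\bowtie\sA'$.
Then there are ground literals $\sL'_1,\ldots,\sL'_k$ such that $\sL_i\bowtie\sL_i'$
for all $i$ and $M(\sA')\geq\min_i M(\sL'_i)$.
\end{lem}
\begin{proof}
Let the clause be the instance of $\pp\,\sV_1\cdots\sV_n\leftarrow\sK_1,\ldots,\sK_k$
under $\theta$, and put $\sE_i=\theta(\sV_i)$. We first show, by induction on
$j\leq n$, that
\[
\pp\,\sE_1\cdots\sE_j\bowtie\sG
\quad\text{implies}\quad
\sG\equiv\pp\,\sE'_1\cdots\sE'_j\ \text{ for some }\sE'_i\text{ with }
\sE_i\bowtie\sE'_i .
\]
If the similarity comes from (S1), as it must when $j=0$, take $\sE'_i=\sE_i$. If it
comes from (S2), then $\sG=\sG_0\,\sE'_j$ with
$\pp\,\sE_1\cdots\sE_{j-1}\bowtie\sG_0$ and $\sE_j\bowtie\sE'_j$. The induction
hypothesis gives $\sG_0\equiv\pp\,\sE'_1\cdots\sE'_{j-1}$, and we apply both sides to
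$\sE'_j$.

Taking $j=n$ and $\sG=\sA'$, we get $M(\sA')=M(\pp\,\sE'_1\cdots\sE'_n)$. Since the
$\sV_i$ are distinct, there is a substitution $\theta'$ that sends each $\sV_i$ to
$\sE'_i$ and agrees with $\theta$ on the other variables. Put $\sL'_i=\sK_i\theta'$.
The clause $\pp\,\sE'_1\cdots\sE'_n\leftarrow\sL'_1,\ldots,\sL'_k$ belongs to $\Gr$,
so $M(\sA')\geq\min_i M(\sL'_i)$.

Finally, $\theta(\sV)\bowtie\theta'(\sV)$ for each variable $\sV$ of the clause. In
particular $\theta$ and $\theta'$ agree on the terms of type $\iota$ in the clause,
and hence on its equalities. By reflexivity and repeated use of (S2), they send each
of its terms of predicate type to similar terms. Hence $\sL_i\bowtie\sL'_i$.
\end{proof}

The second lemma is the heart of the proof.

\begin{lem}\label{same}
Similar ground atoms have the same value in $M$.
\end{lem}
\begin{proof}
We show by induction on the countable ordinal $\alpha$ that
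\[
\text{if }\sA\bowtie\sA'\text{ and }\ord(M(\sA))=\alpha,\text{ then }M(\sA')=M(\sA).
\]
This suffices, because $\bowtie$ is symmetric and $0$ is the only value of order
$+\infty$.

Assume the statement for all ordinals less than $\alpha$, and call an atom
\emph{settled} if its value in $M$ has order less than $\alpha$. An atom similar to a
settled atom has the same value as that atom. By symmetry, an atom similar to an
unsettled atom is unsettled. Define a map $t:\mathbb{V}\rightarrow\mathbb{V}$ and an
interpretation $N$ by
\[
t(v)=\begin{cases} v, & \text{if }\ord(v)\leq\alpha,\\
                   T_{\alpha+1}, & \text{otherwise,}\end{cases}
\qquad\quad
N(\sA)=\min\{\,t(M(\sA'))\mid \sA\bowtie\sA'\,\}.
\]
The map $t$ sends the interval $[F_{\alpha+1},T_{\alpha+1}]$ to its top and fixes all
other values, so it is monotone and $v\leq t(v)$. The set that defines $N(\sA)$ is
$\{M(\sA)\}$ if $\sA$ is settled, and otherwise it is a nonempty subset of
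$\{F_\alpha,T_{\alpha+1},T_\alpha\}$. Therefore the minimum exists, and $N$ agrees with
$M$ below $\alpha$.

We claim that for all ground literals $\sL$ and $\sL'$,
\begin{equation}\label{key}
\sL\bowtie\sL'\quad\text{implies}\quad N(\sL)\leq t(M(\sL')). \tag{$*$}
\end{equation}
For atoms this is the definition of $N$. For equalities and for negations of settled
atoms, $N(\sL)=M(\sL')\leq t(M(\sL'))$. There remains the case $\sL=\pnot\sB$,
$\sL'=\pnot\sB'$ with $\sB$ and $\sB'$ unsettled. Then $N(\sB)$ and $M(\sB')$ have
order at least $\alpha$, so their negations have order greater than $\alpha$. Hence
$N(\sL)\leq T_{\alpha+1}=t(M(\sL'))$.

It follows that $N$ is a model of $\Gr$. Indeed, given a clause
$\sA\leftarrow\sL_1,\ldots,\sL_k$, choose $\sA'$ similar to $\sA$ with
$N(\sA)=t(M(\sA'))$, and take the literals $\sL'_i$ given by Lemma~\ref{transfer}. The
monotonicity of $t$ and~\eqref{key} give
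\[
N(\sA)=t(M(\sA'))\;\geq\;\min_i t(M(\sL'_i))\;\geq\;\min_i N(\sL_i).
\]
By Lemma~\ref{least}, $M\sqsubseteq_\alpha N$, that is,
$M\parallel T_\alpha\subseteq N\parallel T_\alpha$ and
$N\parallel F_\alpha\subseteq M\parallel F_\alpha$.

Now let $\sA\bowtie\sA'$ and $\ord(M(\sA))=\alpha$. Both atoms are unsettled, so
$t(M(\sA'))$ and $N(\sA')$ lie in $\{F_\alpha,T_{\alpha+1},T_\alpha\}$.
\begin{itemize}
\item If $M(\sA)=T_\alpha$, then $t(M(\sA'))\geq N(\sA)=T_\alpha$. Hence
      $t(M(\sA'))=T_\alpha$, and so $M(\sA')=T_\alpha$.
\item If $M(\sA)=F_\alpha$, then $N(\sA')\leq t(M(\sA))=F_\alpha$. Hence
      $N(\sA')=F_\alpha$, and so $M(\sA')=F_\alpha$. \qedhere
\end{itemize}
\end{proof}

\begin{thm}[Extensionality]\label{main}
For every program $\sP$, the relations $\cong$ and $\equiv$ coincide at every argument
type. In particular, $\MP$ is extensional.
\end{thm}
\begin{proof}
Similar terms are pointwise equal. At type $\iota$ this is clear. At a predicate type,
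$\sE\bowtie\sE'$ gives $\sE\,\sD_1\cdots\sD_n\bowtie\sE'\,\sD_1\cdots\sD_n$ by (S2),
and Lemma~\ref{same} applies.

We now argue by induction on types. At $\iota$ and $o$ the definitions of $\cong$ and
$\equiv$ are the same. Suppose that the two relations coincide at $\rho$ and at $\pi$,
and let $\sE,\sE'\in U_{\rho\rightarrow\pi}$. Then $\sE\cong\sE'$ says that
\[
\sE\,\sD\equiv\sE'\,\sD'\quad\text{for all }\sD,\sD'\in U_\rho\text{ with }
\sD\equiv\sD'.
\]
Taking $\sD'=\sD$ shows that this implies $\sE\equiv\sE'$. Conversely, if
$\sE\equiv\sE'$ and $\sD\equiv\sD'$, then $\sE\,\sD\bowtie\sE'\,\sD'$ by (S1) and (S2),
and so $\sE\,\sD\equiv\sE'\,\sD'$. Thus $\cong$ coincides with $\equiv$, which is
reflexive.
\end{proof}

\section{Connections to Earlier Research}\label{related}

The extensionality of $\MP$ is the theorem of Rondogiannis and
Symeonidou~\cite{RS16,RS18}, and only the proof is offered as new. We know of no
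earlier proof for programs with negation other than theirs. Lemma~\ref{transfer}
isolates a step that recurs in their case analyses: a clause is instantiated again
with related arguments, and the leading predicate of an atom is exchanged for an equal
one. In~\cite{RS18} this exchange needs the arguments to be extensionally equal to
themselves, which is why the induction on types encloses the whole argument. With
pointwise equality the exchange is valid by definition. The other saving comes from
the model $N$ of Lemma~\ref{same}, which replaces the inductions on the iterations of
the immediate consequence operator, together with the lemmas about approximations on
which they rely.

Comparing terms on identical arguments, and then showing that the comparison survives
in all contexts, is a well-known method for functional languages. It is the content of
Milner's context lemma~\cite{Mi77}, and our relation $\bowtie$ is a simple symmetric
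relative of the auxiliary relation in Howe's method~\cite{Ho96}. For programs without
negation, Bezem~\cite{Be02} proved that application is monotone with respect to the
pointwise preorder on ground terms (see the statement in~\cite{CRS15}). This implies
the two-valued counterpart of Lemma~\ref{same}. The map $t$ is the mirror image of the
step in~\cite{RW05} that resets undecided atoms to $F_{\alpha+1}$; truncations of this
kind are studied abstractly by \'Esik and Rondogiannis~\cite{ER15}. More recent
semantics for higher-order negation, such as~\cite{BCC24,CCKR26}, interpret predicates
in set-theoretic domains and do not concern the model $\MP$.

The proof also shows where the infinitely many truth values are needed. The last case
of~\eqref{key} holds because negation takes values of order at least $\alpha$ to values
of order greater than $\alpha$. This step has no counterpart once the values are
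collapsed to three, and for the well-founded model extensionality does indeed
fail~\cite{RS17}.

\begin{thebibliography}{CHRW13}

\bibitem[BCC$^+$24]{BCC24}
B.~Bogaerts, A.~Charalambidis, G.~Chatziagapis, B.~Kostopoulos, S.~Pollaci, and
P.~Rondogiannis. The stable model semantics for higher-order logic programming.
arXiv:2408.10563, 2024.

\bibitem[Bez99]{Be99}
M.~Bezem. Extensionality of simply typed logic programs. In \emph{Proceedings of ICLP
1999}, pages 395--410. MIT Press, 1999.

\bibitem[Bez01]{Be01}
M.~Bezem. An improved extensionality criterion for higher-order logic programs. In
\emph{Proceedings of CSL 2001}, pages 203--216. Springer, 2001.

\bibitem[Bez02]{Be02}
M.~Bezem. Hoapata programs are monotonic, 2002. Cited after~\cite{CRS15}.

\bibitem[CCKR26]{CCKR26}
A.~Charalambidis, G.~Chatziagapis, B.~Kostopoulos, and P.~Rondogiannis. Equilibrium
semantics and strong equivalence for higher-order logic programs. arXiv:2606.02387,
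2026.

\bibitem[C\'ER14]{CER14}
A.~Charalambidis, Z.~\'Esik, and P.~Rondogiannis. Minimum model semantics for
extensional higher-order logic programming with negation. \emph{Theory and Practice of
Logic Programming}, 14(4--5), 2014. arXiv:1405.3792.

\bibitem[CHRW13]{CHRW13}
A.~Charalambidis, K.~Handjopoulos, P.~Rondogiannis, and W.~W. Wadge. Extensional
higher-order logic programming. \emph{ACM Transactions on Computational Logic}, 14(3),
2013. arXiv:1106.3457.

\bibitem[CRS15]{CRS15}
A.~Charalambidis, P.~Rondogiannis, and I.~Symeonidou. Equivalence of two fixed-point
semantics for definitional higher-order logic programs. In \emph{Proceedings of FICS
2015}. arXiv:1509.03013.

\bibitem[\'ER15]{ER15}
Z.~\'Esik and P.~Rondogiannis. A fixed point theorem for non-monotonic functions.
\emph{Theoretical Computer Science}, 574:18--38, 2015. arXiv:1402.0299.

\bibitem[How96]{Ho96}
D.~J. Howe. Proving congruence of bisimulation in functional programming languages.
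\emph{Information and Computation}, 124(2):103--112, 1996.

\bibitem[Mil77]{Mi77}
R.~Milner. Fully abstract models of typed $\lambda$-calculi. \emph{Theoretical Computer
Science}, 4(1):1--22, 1977.

\bibitem[RS16]{RS16}
P.~Rondogiannis and I.~Symeonidou. Extensional semantics for higher-order logic
programs with negation. In \emph{Proceedings of JELIA 2016}, pages 447--462. Springer,
2016.

\bibitem[RS17]{RS17}
P.~Rondogiannis and I.~Symeonidou. The intricacies of three-valued extensional
semantics for higher-order logic programs. \emph{Theory and Practice of Logic
Programming}, 17(5--6), 2017. arXiv:1707.04704.

\bibitem[RS18]{RS18}
P.~Rondogiannis and I.~Symeonidou. Extensional semantics for higher-order logic
programs with negation. \emph{Logical Methods in Computer Science}, 14(2:19), 2018.
arXiv:1701.08622.

\bibitem[RW05]{RW05}
P.~Rondogiannis and W.~W. Wadge. Minimum model semantics for logic programs with
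negation-as-failure. \emph{ACM Transactions on Computational Logic}, 6(2):441--467,
2005. arXiv:cs/0306017.

\bibitem[Wad91]{Wa91}
W.~W. Wadge. Higher-order Horn logic programming. In \emph{Proceedings of the 1991
International Symposium on Logic Programming}, pages 289--303. MIT Press, 1991.

\end{thebibliography}

\end{document}
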